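\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title{Beating $6/5$ for the Maximum Leaf Spanning Arborescence Problem in DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Maximum Leaf Spanning Arborescence problem (MLSA), we are given a digraph with a root that reaches every vertex, and we look for a spanning arborescence with as many leaves as possible. For acyclic digraphs (dags), Neuwohner~\cite{Neu} gave a $\frac43$-approximation by way of the hereditary set packing problem. The latter is a reformulation of complementary set cover, so a result of Athanassopoulos et al.~\cite{ACKK} even implies a guarantee of $\frac{240}{193}\approx1.244$.

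We present a deterministic $1.199$-approximation for the MLSA in dags. It exploits a feature that these reductions discard: the set system of a dag has at most as many sets as elements. We run a combination of greedy selection and local search many times, each time favoring the sets that have rarely been used. Since there are few sets, the runs must repeatedly select sets of an optimum cover, and a charging argument turns this into a better guarantee. The same algorithm improves the guarantee for the spanning star forest problem from $\frac{193}{240}\approx0.804$ to $0.834$.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a digraph and let $r\in V$. A \emph{spanning $r$-arborescence} is a spanning subgraph in which $r$ has no entering arc, every other vertex has exactly one, and all vertices can be reached from $r$. Its \emph{leaves} are the vertices of out-degree zero.

\begin{definition}[MLSA in dags]\
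\begin{description}
\item[Input:] An acyclic digraph $G$ and a vertex $r$ that reaches all vertices of $G$.
\item[Task:] Compute a spanning $r$-arborescence with as many leaves as possible.
\end{description}
\end{definition}

The problem models broadcasting from a source with few relay stations. Without the assumption of acyclicity, it admits a $\min\{\sqrt{\mathrm{OPT}},92\}$-approximation~\cite{DT,DV}. For dags, Schwartges, Spoerhase and Wolff~\cite{SSW} proved APX-hardness and gave a $2$-approximation. Fernandes and Lintzmayer lowered the guarantee to $\frac32$~\cite{FL1} and then to $\frac75$~\cite{FL2}, and Neuwohner~\cite{Neu} obtained $\frac43$. She also gave an approximation-preserving reduction to the \emph{hereditary set packing problem}. There, the input is a set family closed under taking non-empty subsets, and one seeks disjoint members $s$ maximizing $\sum_s(|s|-1)$.

Every such packing can be completed to a partition of the ground set by adding singletons, and a partition of $n$ elements into $k$ sets has weight $n-k$. Hereditary set packing is therefore the same as \emph{complementary set cover}, where one maximizes $n$ minus the size of a cover. This problem has been studied mostly in connection with color saving. Duh and F\"urer~\cite{DF} introduced semi-local optimization, which gives a guarantee of $\frac65$ if all sets have at most three elements and $\frac{360}{289}$ in general. They also showed that $\frac65$ is best possible for their technique. Athanassopoulos, Caragiannis, Kaklamanis and Kyropoulou~\cite{ACKK} improved the general bound to $\frac{240}{193}$. As far as we know, this is the best guarantee for the MLSA in dags that follows from the literature.

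We get below $\frac65$, with no restriction on the out-degrees.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $1.199$-approximation algorithm for the MLSA in dags.
\end{theorem}

Theorem~\ref{thm:main} follows from a guarantee for unweighted set cover that takes the number of sets into account. Throughout the paper, let
\[
\alpha\coloneqq0.15,\qquad \beta\coloneqq0.0159,\qquad \gamma\coloneqq1-\alpha-\beta=0.8341 .
\]

\begin{theorem}\label{thm:cover}
Let $S_1,\dots,S_m$ be sets whose union $U$ has $n$ elements, and let $\tau$ be the minimum number of them that cover $U$. In deterministic polynomial time, one can find a cover of $U$ by at most $\gamma\tau+\alpha n+\beta m$ of the sets.
\end{theorem}

The idea is as follows. In the difficult instances, $\tau$ is a constant fraction of $n$. If $m\le n$, an optimum cover thus contains a constant fraction of all sets. The analysis of a greedy algorithm saves a constant amount whenever the algorithm happens to select one of these sets. We cannot recognize them, but we can keep the algorithm from avoiding them. To this end, each set has a \emph{credit} that makes it cheaper. We run the algorithm repeatedly, raising the credit of the sets that were not selected and lowering that of the others. The best run satisfies the bound of Theorem~\ref{thm:cover}.

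Several ingredients are taken from earlier work. The rule of selecting a set only if this forces no additional singletons is due to Duh and F\"urer~\cite{DF}. Levin~\cite{Levin} and F\"urer and Yu~\cite{FY} use local search on sets of size four for $k$-set cover, the latter subject to the same rule. The forest in our Lemma~\ref{lem:forest} is a variant of the blocking forest of~\cite{FY}. Rerunning a local search away from its previous solution appears in the work of Berman and F\"urer~\cite{BF} on independent sets in graphs of bounded degree. Our credits are updated by online gradient descent~\cite{Zin}; Hajiaghayi and Mittal~\cite{HM} recently used a similar update in a round-or-cut algorithm for $k$-set packing. What we add is the use of the inequality $m\le n$, together with an analysis of a single run that profits both from the local search and from the overlap with the optimum.

The paper is organized as follows. Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:cover}. Section~\ref{sec:singletons} explains how to keep the number of singletons minimum. Section~\ref{sec:run} describes and analyzes a single run, and Section~\ref{sec:credits} combines the runs to prove Theorem~\ref{thm:cover}.

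\section{A Set Cover Problem with Few Sets}\label{sec:reduction}
We use the reduction of~\cite{Neu}, phrased in terms of covers, and keep track of the number of sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:cover}]
We may assume $|V|\ge2$. Put $U\coloneqq V\setminus\{r\}$ and $n\coloneqq|U|$. Let $S_1,\dots,S_m$ be the out-neighborhoods of the vertices of positive out-degree. As $G$ is acyclic and $r$ reaches every vertex, their union is $U$. Moreover, $G$ has a sink, so $m\le n$.

In any spanning $r$-arborescence, the out-neighborhoods of the non-leaves cover $U$. Hence, $\mathrm{OPT}\le n+1-\tau$. Conversely, given $k$ vertices whose out-neighborhoods cover $U$, choose for each vertex in $U$ one entering arc from one of them. Following the chosen arcs backwards always leads to $r$ because $G$ is acyclic. So we obtain a spanning $r$-arborescence with at least $n+1-k$ leaves. For the cover from Theorem~\ref{thm:cover}, we have
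\[
n+1-k\ \ge\ n+1-\gamma\tau-(\alpha+\beta)n\ =\ 1+\gamma(n-\tau)\ \ge\ \gamma\cdot\mathrm{OPT}.
\]
Finally, $1/\gamma<1.199$.
\end{proof}

The \emph{spanning star forest problem} asks for vertex-disjoint stars with the maximum total number of edges in an undirected graph.

\begin{corollary}
In polynomial time, one can find a spanning star forest with at least $0.8341$ times the maximum number of edges.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:cover} to the $m=n$ closed neighborhoods. Covers correspond to dominating sets. The centers of a spanning star forest form a dominating set, and a dominating set of size $k$ yields a star forest with $n-k$ edges. Hence, the optimum is $n-\tau$, and we obtain at least $\gamma(n-\tau)$ edges.
\end{proof}

This improves on the factor $\frac{193}{240}$ from~\cite{ACKK}.

\section{Avoiding Singletons}\label{sec:singletons}
From now on, we fix an instance of Theorem~\ref{thm:cover}. A \emph{piece} is a non-empty subset of some $S_i$, and a \emph{partition} always means a partition into pieces. A \emph{cover} is a set $B\subseteq[m]$ with $\bigcup_{i\in B}S_i=U$. A partition of $U$ into $k$ pieces gives a cover of size at most $k$.

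\begin{definition}[removable piece]
For $W\subseteq U$, let $\sigma(W)$ be the minimum number of singletons in a partition of $W$, and let $\sigma_0\coloneqq\sigma(U)$. A piece $T\subseteq W$ is \emph{removable from $W$} if $|T|\ge2$ and $\sigma(W\setminus T)=\sigma(W)$. Let $\rho_i(W)$ be the maximum size of a subset of $S_i$ that is removable from $W$, or $0$ if there is none.
\end{definition}

Every piece $T\subseteq W$ with $|T|\ge2$ satisfies $\sigma(W\setminus T)\ge\sigma(W)$, since we can add $T$ to a partition of $W\setminus T$. Thus, $T$ is removable if and only if it occurs in a partition of $W$ with $\sigma(W)$ singletons.

\begin{proposition}\label{prop:monotone}
Let $W'$ arise from $W$ by deleting disjoint pieces of size at least two, and assume $\sigma(W')=\sigma(W)$. Then each deleted piece is removable from $W$, and $\rho_i(W')\le\rho_i(W)$ for all $i$.
\end{proposition}
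\begin{proof}
Adding the deleted pieces to any partition of $W'$ with $\sigma(W')$ singletons gives a partition of $W$ with $\sigma(W)$ singletons.
\end{proof}

To compute these quantities, we use the following result on general factors.

\begin{theorem}[Cornu\'ejols~\cite{Cor}]\label{thm:factor}
Let $H$ be a graph. For each vertex $v$, let $D_v$ be a set of allowed degrees such that no two consecutive integers between $\min D_v$ and $\max D_v$ are both missing from $D_v$. In polynomial time, one can find a spanning subgraph of $H$ in which the degree of every vertex $v$ lies in $D_v$, or decide that none exists.
\end{theorem}

\begin{proposition}\label{prop:compute}
Given $W\subseteq U$ and $i\in[m]$, we can compute $\sigma(W)$ and $\rho_i(W)$ in polynomial time, together with a partition and (if $\rho_i(W)>0$) a piece attaining these values.
\end{proposition}
\begin{proof}
Build a bipartite graph with sides $W$ and $\{0,1,\dots,m\}$. Join $0$ to all of $W$, and join each $v\in[m]$ to $S_v\cap W$. Allow degree $1$ at the elements of $W$, every degree other than $1$ at the vertices in $[m]$, and every degree up to $s$ at the vertex $0$. A subgraph with these degrees exists if and only if $\sigma(W)\le s$. Indeed, the vertex $0$ collects the singletons, and larger pieces assigned to the same set can be merged. Now let $s=\sigma(W)$ and $j\ge2$, and allow only degrees of at least $j$ at the vertex $i$. Then a subgraph exists if and only if $\rho_i(W)\ge j$. We apply Theorem~\ref{thm:factor} for all values of $s$ and $j$.
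\end{proof}

\section{A Single Run}\label{sec:run}
A run receives a vector $x\in[0,1]^m$ of credits. It returns a partition, together with an upper bound on its size that is valid for every cover $B$ and linear in the incidence vector of $B$. This section is dedicated to the proof of the following theorem.

\begin{theorem}\label{thm:run}
Given a rational vector $x\in[0,1]^m$, we can compute in polynomial time a partition $A$ of $U$ and rational numbers $z_i$ and $\ell_i\in[0,\frac32]$, $i\in[m]$, such that
\begin{align}
|A|&\le\alpha n+\sum_{i\in[m]}z_i+\sum_{i\in B}\ell_i&&\text{for every cover $B$, and}\label{eq:run}\\
z_i+x_i(\ell_i-\gamma)&\le\beta&&\text{for every $i\in[m]$.}\label{eq:budget}
\end{align}
\end{theorem}

If we could replace $\sum_{i\in B}(\ell_i-\gamma)$ by $\sum_ix_i(\ell_i-\gamma)$ for an optimum cover $B$, these inequalities would give Theorem~\ref{thm:cover}. Section~\ref{sec:credits} achieves this on average over the runs.

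\subsection{The Algorithm}
Let $\xi_i\coloneqq x_i/(1-x_i)$ if $x_i\le\frac12$, and $\xi_i\coloneqq1$ otherwise. We call $i$ \emph{eligible} if $\xi_i\ge0.075$. A piece of size $j\ge3$ taken from $S_i$ has the \emph{price} $p_j(\xi_i)$ per element. We set $p_j\coloneqq0$ for $j\ge7$. The other prices are given by the following table, where $a^+\coloneqq\max\{a,0\}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 & 0\le\xi<0.075 & 0.075\le\xi\le1\\\hline
10^4\,p_3(\xi) & 1781-330\xi & \max\{1831-1000\xi,\ 1753-800\xi\}\\
10^4\,p_4(\xi) & 962-900\xi & (972-1125\xi)^+\\
10^4\,p_5(\xi) & 888 & (469-1200\xi)^+\\
10^4\,p_6(\xi) & 141-1250\xi & (141-1250\xi)^+
\end{array}
\]
We also use two thresholds, $t_1\coloneqq0.0379$ and $t_2\coloneqq0.0888$. All prices lie in $[0,0.19]$, they are non-increasing in $j$, and
\begin{equation}\label{eq:order}
\begin{aligned}
&p_6\le t_1\ \text{ and }\ p_5=t_2&&\text{if }\xi<0.075,\\
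&p_5\le t_1\ \text{ and }\ p_4\le t_2\le p_3&&\text{if }\xi\ge0.075.
\end{aligned}
\end{equation}

The algorithm maintains a set $I$ of \emph{selected} indices, disjoint pieces $T_i\subseteq S_i$ for $i\in I$, and the set $W$ of elements not contained in these pieces. It uses two operations.

\begin{definition}[greedy step]
A \emph{candidate} is an index $i\notin I$ with $\rho_i(W)\ge3$. Its price is $p_{\rho_i(W)}(\xi_i)$. A \emph{greedy step} takes a candidate $i$ of minimum price and a piece $T_i\subseteq S_i$ of size $\rho_i(W)$ that is removable from $W$. It adds $i$ to $I$ and deletes $T_i$ from $W$.
\end{definition}

\begin{definition}[$4$-packing, local improvement]
A \emph{$4$-packing} is a set $X$ of eligible indices outside $I$, together with disjoint four-element sets $T_i\subseteq S_i\cap W$, $i\in X$, such that $\sigma(W\setminus\bigcup_{i\in X}T_i)=\sigma_0$. A \emph{local improvement} turns $X$ into another $4$-packing by adding one member, by replacing one member with two, or by replacing one member $u$ with a member $i$ such that $\xi_i>\xi_u$.
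\end{definition}

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{sets $S_1,\dots,S_m$ with union $U$, credits $x\in[0,1]^m$}
\KwOut{a partition $A$ of $U$}
$W\gets U$, $I\gets\emptyset$, $X\gets\emptyset$\;
\lWhile{there is a candidate of price at most $t_1$}{perform a greedy step}
\lWhile{there is a local improvement of $X$}{apply it}
$I\gets I\cup X$, $W\gets W\setminus\bigcup_{i\in X}T_i$\;
\lWhile{there is a candidate}{perform a greedy step}
\textbf{return} the pieces $T_i$, $i\in I$, and a partition of $W$ with $\sigma_0$ singletons\;
\caption{A single run}\label{alg:run}
\end{algorithm}

We refer to the three loops of Algorithm~\ref{alg:run} as Phases~1, 2 and~3. The equality $\sigma(W)=\sigma_0$ holds throughout, so the last line is well defined.

\begin{proposition}\label{prop:time}
Algorithm~\ref{alg:run} runs in polynomial time.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:compute}, a greedy step and the search for a local improvement take polynomial time. There are at most $m$ greedy steps, and at most $m$ local improvements enlarge $X$. Rank the indices by their values $\xi_i$. Every other local improvement increases the sum of the ranks in $X$, which is at most $m^2$.
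\end{proof}

For the analysis, we divide the run into \emph{steps} $1,\dots,K$. Each greedy step is one step. All of Phase~2 forms a single step, whose number we denote by $h$, even if $X=\emptyset$. From now on, $X$ is the final $4$-packing. Let $W_k$ and $I_k$ be the values of $W$ and $I$ after step $k$, with $W_0=U$ and $I_0=\emptyset$. The \emph{level} $\lambda_k$ of a greedy step is the price of its candidate. In addition, we set
\[
\lambda_0\coloneqq0,\qquad\lambda_h\coloneqq t_2,\qquad\lambda_{K+1}\coloneqq\tfrac12-\alpha .
\]

\begin{proposition}\label{prop:steps}\
\begin{enumerate}[(i)]
\item Let $i$ be eligible. If $i\notin I_{h-1}$, then $\rho_i(W_{h-1})\le4$. If $i\notin I_h$, then $\rho_i(W_h)\le3$.
\item If $i$ is selected in step $k$, then $|T_i|=\rho_i(W_{k-1})$.
\item $\lambda_0\le\lambda_1\le\dots\le\lambda_{K+1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:monotone}, $\rho_i(W_k)$ is non-increasing in $k$. The first part of~(i) follows from \eqref{eq:order} and the termination of Phase~1. The second part holds because a removable four-element subset of $S_i$ could otherwise be added to $X$. Statement~(ii) is clear for greedy steps. For step $h$, it follows from (i) and Proposition~\ref{prop:monotone}.

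Over time, no new candidates appear, and the price of a candidate does not decrease. Hence, the levels are non-decreasing within Phase~1 and within Phase~3. In Phase~1, they are at most $t_1$. In Phase~3, eligible candidates have $\rho_i=3$ and all others have $\rho_i\le5$. So the levels of Phase~3 lie in $[t_2,0.19]$ by~\eqref{eq:order}. This proves~(iii).
\end{proof}

Next, we define the numbers $z_i$ and $\ell_i$. Consider the following functions of $\xi$:
\[
q\coloneqq\begin{cases}p_4&\text{if }\xi<0.075,\\ \max\{t_1,\,4p_4-3t_2\}&\text{if }\xi\ge0.075,\end{cases}
\]
\[
L_3\coloneqq q+p_5+p_6,\qquad L_j\coloneqq\sum_{j'>j}p_{j'}\quad(j\ge4),
\]
\[
\Delta\coloneqq\max\{0,\ \ p_3+L_3-\alpha,\ \ 2t_2+L_4-\alpha\}.
\]
The third term in $\Delta$ is included only if $\xi\ge0.075$ and $p_4>t_1$. Evaluating all functions at $\xi_i$, we set
\begin{equation}\label{eq:zl}
(z_i,\ell_i)\coloneqq\begin{cases}
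\bigl(1-j(\alpha+p_j),\ jp_j+L_j\bigr)&\text{if $i\in I_K$ and $|T_i|=j$,}\\
\bigl(0,\ 1-\alpha+\Delta\bigr)&\text{if $i\notin I_K$.}
\end{cases}
\end{equation}
As $q$, $t_2$ and all prices lie in $[0,0.19]$, we have $0\le\ell_i\le\frac32$.

\subsection{Counting the Remaining Elements}
To prove \eqref{eq:run}, fix a cover $B$. Choose disjoint, possibly empty sets $B_i\subseteq S_i$, $i\in B$, with union $U$ such that
\[
T_i\subseteq B_i\qquad\text{for all }i\in B\cap I_K .
\]
This is possible because the pieces $T_i$ are disjoint. For $i\notin B$, put $B_i\coloneqq\emptyset$.

Let $Q$ be the partition obtained from the output $A$ by splitting each piece of size at least four into pieces of size two or three. Then $Q$ has exactly $\sigma_0$ singletons. Every $W_k$ is a union of pieces of $Q$ and contains all of these singletons.

We will move as many elements of $W_k$ as possible from their pieces in $Q$ to their sets $B_i$, without creating singletons.

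\begin{definition}[admissible set]
Let $0\le k\le K$. A set $M\subseteq W_k$ is \emph{$k$-admissible} if
\begin{itemize}
\item $|P\setminus M|\ne1$ for every $P\in Q$ with $|P|\ge2$, and
\item $|M\cap B_i|\ne1$ for every $i\in B\setminus I_k$.
\end{itemize}
\end{definition}

The empty set is $k$-admissible. Part~(ii) of the next lemma is the source of our savings when the algorithm selects an index from $B$.

\begin{lemma}\label{lem:admissible}
Let $M$ be $k$-admissible. Then
\begin{enumerate}[(i)]
\item $M$ is disjoint from the singletons of $Q$,
\item $M\cap B_i=\emptyset$ for all $i\in I_k$, and
\item $|M\cap B_i|\le\rho_i(W_k)$ for all $i\in B\setminus I_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A'$ be the partition of $U$ that consists of
\begin{itemize}
\item the pieces $T_i'\coloneqq T_i\cup(M\cap B_i)$ for $i\in I_k$,
\item the non-empty sets $M\cap B_i$ for $i\in B\setminus I_k$, and
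\item the non-empty sets $P\setminus M$ for $P\in Q$ with $P\subseteq W_k$.
\end{itemize}
Its only singletons are the singletons of $Q$ outside $M$. Every partition of $U$ has at least $\sigma_0$ singletons. So (i) holds, and $A'$ has exactly $\sigma_0$ singletons.

Suppose that (ii) fails. Among the indices $i\in I_k$ with $T_i'\ne T_i$, take one that is selected in the earliest step, say $k'$. The pieces selected before step $k'$ occur in $A'$ unchanged. The other pieces of $A'$ thus form a partition of $W_{k'-1}$ with $\sigma_0$ singletons. Hence, $T_i'$ is removable from $W_{k'-1}$, contradicting Proposition~\ref{prop:steps}(ii).

By (ii), $A'$ contains a partition of $W_k$ with $\sigma_0$ singletons in which all non-empty sets $M\cap B_i$ occur. This gives (iii).
\end{proof}

By Lemma~\ref{lem:admissible}(ii), a $k$-admissible set with $k\ge1$ is also $(k-1)$-admissible. We can therefore fix sets
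\[
M_K\subseteq M_{K-1}\subseteq\dots\subseteq M_0
\]
such that each $M_k$ is an inclusion-wise maximal $k$-admissible set.

\begin{definition}[remnant graph]
Fix $k$. The \emph{remnants} are the non-empty sets $P\setminus M_k$ with $P\in Q$ and $P\subseteq W_k$. An element of $B_i$ is \emph{located} at $i$. The multigraph $\Gamma_k$ has vertex set $B$, and each remnant of size two is an edge (possibly a loop) joining the locations of its elements. The elements of remnants of size one or three are \emph{loose}. A vertex $i$ is \emph{open} if $i\in I_k$ or $M_k\cap B_i\ne\emptyset$.
\end{definition}

By admissibility and Lemma~\ref{lem:admissible}(i), the remnants of size one are exactly the $\sigma_0$ singletons of $Q$.

\begin{lemma}\label{lem:forest}
$\Gamma_k$ is a forest. Each of its components is of one of the following types:
\begin{enumerate}[(a)]
\item It has exactly one open vertex, and no loose element is located in it.
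\item It has no open vertex. At most two loose elements are located in it, and they belong to the same remnant.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $Y\subseteq W_k\setminus M_k$ contains from each remnant either no element, all elements, or exactly one out of three. Suppose further that $|Y\cap B_i|\ne1$ for every vertex $i$ that is not open. Then $M_k\cup Y$ is $k$-admissible, so $Y=\emptyset$ by maximality.

If the lemma fails, one of the following structures exists, where paths and subtrees may consist of a single vertex:
\begin{itemize}
\item a cycle (including a loop or two parallel edges);
\item a path between two distinct open vertices;
\item a loose element, together with a path from its location to an open vertex;
\item two loose elements from different remnants, together with a path between their locations;
\item a remnant of size three, together with a minimal subtree containing the locations of its elements.
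\end{itemize}
Let $Y$ consist of the loose elements named in the structure and the elements of its edges. Then $Y$ is non-empty and meets each remnant as required. At least two elements of $Y$ are located at each vertex of the structure, except possibly at an open end of a path. This is a contradiction.
\end{proof}

For $i\in B$ and $0\le k\le K$, define
\[
c_i(k)\coloneqq\begin{cases}0&\text{if }i\in I_k,\\ \max\{2,\,|M_k\cap B_i|\}&\text{otherwise.}\end{cases}
\]
Note that $c_i(k)$ is non-increasing in $k$.

\begin{corollary}\label{cor:count}
$|W_k|+\sigma_0\le\sum_{i\in B}c_i(k)$ for $0\le k\le K$.
\end{corollary}
\begin{proof}
We count the elements of $W_k\setminus M_k$ by the component of $\Gamma_k$ they are located in, counting the singletons twice. The edges of a component with $d$ vertices contain $2(d-1)$ elements. The loose elements contribute nothing for type~(a), and at most $2$ for type~(b). So $|W_k\setminus M_k|+\sigma_0$ is at most twice the number of vertices that are not open, which is the sum of $c_i(k)$ over these vertices. By Lemma~\ref{lem:admissible}(ii), the sum of $c_i(k)$ over the open vertices equals $|M_k|$.
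\end{proof}

\subsection{Using Local Optimality}
\begin{definition}[active and passive indices]
Let $i\in B\setminus I_h$ be eligible with $c_i(h-1)\ge4$. By Lemma~\ref{lem:admissible}(iii) and Proposition~\ref{prop:steps}(i), we have $c_i(h-1)=4$ and $c_i(h)\in\{2,3\}$. We call $i$ \emph{active} if $c_i(h)=3$, and \emph{passive} if $c_i(h)=2$.
\end{definition}

\begin{lemma}\label{lem:injection}
There is an injective map $f$ from the active indices to $X\setminus B$ such that $\xi_{f(i)}\ge\xi_i$ for every active $i$.
\end{lemma}
\begin{proof}
Let $i$ be active, and let $F_i$ be its component in $\Gamma_h$. As $i$ is open, $F_i$ is of type~(a). So no vertex of $F_i$ lies in $I_h$, and $M_h\cap B_v=\emptyset$ for all of its vertices $v\ne i$. Moreover, distinct active indices lie in distinct components.

We claim that some element $e_i\in W_{h-1}\setminus W_h$ is located in $F_i$. Otherwise, every element of $W_{h-1}\setminus M_h$ located in $F_i$ belongs to an edge of $F_i$. By admissibility, $M_{h-1}$ contains both elements of such an edge or neither. The edges of $F_i$ contained in $M_{h-1}$ form a forest, which is non-empty because $|M_{h-1}\cap B_i|>|M_h\cap B_i|$. This forest has a leaf $v\ne i$. But then $|M_{h-1}\cap B_v|=1$, contradicting admissibility. This proves the claim.

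Let $f(i)$ be the index $u\in X$ with $e_i\in T_u$. If $u$ belonged to $B$, then $e_i$ would be located at $u\in I_h$, which is not a vertex of $F_i$. So $f(i)\in X\setminus B$.

Let $Y_i$ consist of $e_i$ and the elements of the edges on the path in $F_i$ from the location of $e_i$ to $i$. Exactly one element of $Y_i$ is located at $i$, and exactly two are located at every other vertex of this path.

Now let $J$ be a set of one or two active indices that $f$ maps to the same index $u$. Put $M\coloneqq M_h\cup\bigcup_{i\in J}Y_i$. We partition $W_h\cup T_u$ into
\begin{itemize}
\item the non-empty sets $M\cap B_v$ for $v\in B$,
\item the non-empty sets $P\setminus M$ for $P\in Q$ with $P\subseteq W_h$, and
\item the set $T_u\setminus\{e_i:i\in J\}$, which has at least two elements.
\end{itemize}
The singletons of this partition are the $\sigma_0$ singletons of $Q$. It contains the four-element sets $M\cap B_i$, $i\in J$. Hence, replacing $T_u$ with these sets yields a $4$-packing for Phase~2. As $X$ has no local improvement, $|J|=2$ is impossible, and $J=\{i\}$ implies $\xi_i\le\xi_u$.
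\end{proof}

\subsection{Charging the Solution to the Cover}
We now prove \eqref{eq:run}. For an eligible index $i$, let $s_i\coloneqq4\bigl(t_2-p_4(\xi_i)\bigr)$. This quantity is non-negative and non-decreasing in $\xi_i$. For $i\in B$, let
\[
C_i\coloneqq\sum_{k=0}^K(\lambda_{k+1}-\lambda_k)\,c_i(k).
\]
The \emph{charge} $\widehat C_i$ of $i\in B$ arises from $C_i$ by adding $\alpha$ if $|B_i|=1$, and by subtracting $s_i$ if $i$ is active or belongs to $X$.

\begin{lemma}\label{lem:total}
$|A|\le\alpha n+\sum_{i\in[m]}z_i+\sum_{i\in B}\widehat C_i$.
\end{lemma}
\begin{proof}
The final partition of $W_K$ has at most $\frac12(|W_K|+\sigma_0)$ pieces. Since $n=\sum_{i\in I_K}|T_i|+|W_K|$, we get
\[
|A|-\alpha n\le\sum_{i\in I_K}(1-\alpha|T_i|)+\lambda_{K+1}(|W_K|+\sigma_0)+\alpha\sigma_0 .
\]
By \eqref{eq:zl}, the term $1-\alpha|T_i|$ equals $z_i+\lambda_k|T_i|$ if $i$ is selected in a greedy step $k$. It equals $z_i+\lambda_h|T_i|-s_i$ if $i\in X$. Summation by parts gives
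\[
\sum_{k=1}^K\lambda_k\bigl(|W_{k-1}|-|W_k|\bigr)+\lambda_{K+1}(|W_K|+\sigma_0)=\sum_{k=0}^K(\lambda_{k+1}-\lambda_k)(|W_k|+\sigma_0).
\]
This is at most $\sum_{i\in B}C_i$ by Proposition~\ref{prop:steps}(iii) and Corollary~\ref{cor:count}. Consequently,
\[
|A|-\alpha n\le\sum_{i\in[m]}z_i+\sum_{i\in B}C_i+\alpha\sigma_0-\sum_{u\in X}s_u .
\]
The non-empty sets $B_i$ form a partition of $U$, so at least $\sigma_0$ of them are singletons. Finally, Lemma~\ref{lem:injection} yields $\sum_{u\in X}s_u\ge\sum_{i\in X\cap B}s_i+\sum_{i\text{ active}}s_i$.
\end{proof}

\begin{lemma}\label{lem:charge}
$\widehat C_i\le\ell_i$ for every $i\in B$.
\end{lemma}
\begin{proof}
Fix $i\in B$ and evaluate all functions at $\xi_i$. For $j\ge1$, let $y_j\coloneqq\lambda_{k+1}$, where $k$ is maximum with $c_i(k)\ge j$. Let $y_j\coloneqq0$ if there is no such $k$. As $c_i$ is non-increasing, $C_i=\sum_{j\ge1}y_j$. We first show that
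\begin{equation}\label{eq:slots}
y_j\le p_j\quad\text{for all $j\ge3$, unless $j=4$ and $i$ is eligible.}
\end{equation}
Let $k$ be maximum with $c_i(k)\ge j\ge3$. By Lemma~\ref{lem:admissible}(iii), $i$ is a candidate of price at most $p_j$ after step $k$. In particular, $k<K$. If step $k+1$ is a greedy step, then $\lambda_{k+1}\le p_j$. Otherwise, $\lambda_{k+1}=t_2$, and $p_j>t_1$ because Phase~1 has ended. By \eqref{eq:order}, $p_j>t_1$ implies $p_j\ge t_2$, unless $j=4$ and $i$ is eligible. This proves \eqref{eq:slots}.

\smallskip
\emph{Case 1: $|B_i|=1$.} Then $i$ is never selected, and $c_i(k)=2$ for all $k$. So $\widehat C_i=2\lambda_{K+1}+\alpha=1-\alpha\le\ell_i$.

\smallskip
\emph{Case 2: $i$ is selected and $j\coloneqq|T_i|\ge4$.} Let $k$ be the step that selects $i$. Then $y_1,\dots,y_j\le\lambda_k$, so \eqref{eq:slots} gives $C_i\le j\lambda_k+L_j$. For a greedy step, $\lambda_k=p_j$. For $k=h$, we have $j=4$ and $4\lambda_h-s_i=4p_4$. In both cases, $\widehat C_i\le jp_j+L_j=\ell_i$.

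\smallskip
\emph{Case 3: $i$ is passive.} Suppose that $i$ is selected in Phase~3. Then $|T_i|=3$ by Proposition~\ref{prop:steps}, so $T_i$ is a piece of $Q$ contained in $B_i\cap W_h$. The set $M_h\cup T_i$ is $h$-admissible. Maximality gives $T_i\subseteq M_h$, which contradicts $c_i(h)=2$. Hence, $i$ is never selected. We obtain $y_1=y_2=\frac12-\alpha$ and $y_3=y_4=t_2$. Moreover, $p_4>t_1$ because $\rho_i(W_{h-1})=4$ at the end of Phase~1. Therefore, $\widehat C_i\le1-2\alpha+2t_2+L_4\le1-\alpha+\Delta=\ell_i$.

\smallskip
\emph{Case 4: none of the above.} Then $i$ is never selected, or $|T_i|=3$. As $p_3>t_1$, pieces of size three are selected only in Phase~3, so $i\notin I_h$. We bound the contribution of $y_4$:
\begin{itemize}
\item If $i$ is not eligible, then $y_4\le p_4=q$.
\item If $i$ is active, then $y_4-s_i=4p_4-3t_2\le q$.
\item If $i$ is eligible but not active, then $c_i(h-1)\le3$, so $y_4\le\lambda_{h-1}\le t_1\le q$.
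\end{itemize}
Together with \eqref{eq:slots}, this gives $\widehat C_i\le y_1+y_2+p_3+L_3$. If $i$ is selected, then $y_1=y_2=p_3$. Otherwise, $y_1=y_2=\frac12-\alpha$. In both cases, $\widehat C_i\le\ell_i$.
\end{proof}

Lemmas~\ref{lem:total} and~\ref{lem:charge} imply \eqref{eq:run}.

\subsection{No Set Exceeds Its Budget}
It remains to verify \eqref{eq:budget}, which is a statement about the price table only.

\begin{lemma}\label{lem:numbers}
For all $\xi\in[0,1]$ and $j\ge3$, we have
\begin{equation}\label{eq:numbers}
jp_j+\xi\bigl((j-1)\alpha-L_j\bigr)\ge1-\beta-j\alpha
\end{equation}
and $\xi\Delta\le\beta$. For $\xi=1$, we further have $L_j\le(j-1)\alpha$ and $\Delta=0$.
\end{lemma}
\begin{proof}
In this proof, all quantities other than $\xi$ and $j$ are measured in units of $10^{-4}$. So $\alpha=1500$, $\beta=159$, $t_1=379$ and $t_2=888$. We repeatedly use $\xi(a-b\xi)\le a^2/(4b)$ for $b>0$. For example, $\xi p_6\le141^2/5000<4$.

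Denote the left-hand side of \eqref{eq:numbers} by $R_j$. For $j\ge7$, we have $R_j\ge0$, while the right-hand side is negative. For the other values of $j$, we need
\[
R_3\ge5341,\qquad R_4\ge3841,\qquad R_5\ge2341,\qquad R_6\ge841 .
\]
The last inequality holds because $R_6=6p_6+7500\xi\ge846$.

\smallskip
\emph{Case 1: $\xi<0.075$.} Here, $L_4=888+p_6$ and $L_3=1991-2150\xi$. Thus,
\[
R_5\ge4440,\qquad R_4=3848+12\xi-\xi p_6\ge3844,\qquad R_3=5343+19\xi+2150\xi^2 .
\]
Moreover, $\xi\Delta=\xi(2272-2480\xi)$ is increasing in this range, so it is at most $0.075\cdot2086<157$.

\smallskip
\emph{Case 2: $\xi\ge0.075$.} Here, $q=\max\{379,\ 1224-4500\xi\}$ and
\[
L_4=\max\{0,\ 469-1200\xi,\ 610-2450\xi\}.
\]
Hence, $\xi L_4\le\max\{469^2/4800,\ 610^2/9800\}<46$. We obtain
\[
R_5\ge2345-\xi p_6\ge2341,\qquad R_4\ge3888-\xi L_4\ge3842 .
\]
The third term of $\Delta$, if present, equals $276+L_4$. To bound $R_3$ and $\xi\Delta$, we split the range once more.

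\smallskip
\emph{Case 2a: $0.075\le\xi\le0.39$.} Then $p_3=1831-1000\xi$ and $p_5=469-1200\xi$. Since $q=1224-4500\xi$ whenever $p_6>0$,
\[
L_3=\max\{848-1200\xi,\ 1693-5700\xi,\ 1834-6950\xi\}.
\]
Multiplied by $\xi$, these three terms are less than $150$, $126$ and $122$, respectively. So $R_3=5493-\xi L_3\ge5343$. Next,
\[
p_3+L_3-\alpha=\max\{1179-2200\xi,\ 2024-6700\xi,\ 2165-7950\xi\}.
\]
Multiplied by $\xi$, these terms are less than $158$, $153$ and $148$, respectively. Finally, $\xi(276+L_4)<108+46=154$.

\smallskip
\emph{Case 2b: $0.39<\xi\le1$.} Then $p_3=1753-800\xi$, $L_4\le1$ and $L_3\le380$. So $R_3\ge5259+220\xi\ge5344$. Further, $p_3+L_3-\alpha\le633-800\xi$, and $\xi(633-800\xi)<126$. The third term of $\Delta$ is present only if $972-1125\xi>379$. This forces $\xi<0.53$, and then $\xi(276+L_4)<147$. For $\xi=1$, these bounds give $\Delta=0$ and $L_j\le380\le(j-1)\alpha$.
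\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:run}]
We run Algorithm~\ref{alg:run} and define $z_i$ and $\ell_i$ by \eqref{eq:zl}. The running time, the range of $\ell_i$ and \eqref{eq:run} have already been established. For \eqref{eq:budget}, fix $i$ and put $D\coloneqq z_i+\ell_i-1+\alpha$. Then
\begin{equation}\label{eq:D}
z_i+x_i(\ell_i-\gamma)-\beta=(1-x_i)(z_i-\beta)+x_iD .
\end{equation}
If $i$ is selected with $|T_i|=j$, then $D=L_j-(j-1)\alpha$. Otherwise, $D=\Delta$. In both cases, Lemma~\ref{lem:numbers} says that $z_i-\beta+\xi_iD\le0$, and that $D\le0$ if $\xi_i=1$.

For $x_i\le\frac12$, the right-hand side of \eqref{eq:D} equals $(1-x_i)(z_i-\beta+\xi_iD)\le0$. For $x_i>\frac12$, we have $\xi_i=1$, and it equals $(1-x_i)(z_i-\beta+D)+(2x_i-1)D\le0$.
\end{proof}

\section{Updating the Credits}\label{sec:credits}
Algorithm~\ref{alg:main} adjusts the credits between the runs. The rounding serves only to keep the encoding lengths small.

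\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{sets $S_1,\dots,S_m$ with union $U$}
\KwOut{a partition of $U$}
$\eta\gets1/(3\cdot10^4\,m)$, $N\gets\eta^{-2}$, $x^1\gets(0,\dots,0)$\;
\For{$\nu=1,\dots,N$}{
apply Theorem~\ref{thm:run} to $x^\nu$ to obtain $A^\nu$, $z^\nu$ and $\ell^\nu$\;
\For{$i\in[m]$}{
$g_i^\nu\gets\ell_i^\nu-\gamma$, rounded up to a multiple of $\eta$\;
$x_i^{\nu+1}\gets$ the point of $[0,1]$ closest to $x_i^\nu+\eta g_i^\nu$\;}}
\textbf{return} a partition of minimum size among $A^1,\dots,A^N$\;
\caption{The overall algorithm}\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
There are $\mathcal O(m^2)$ runs, and all credits are multiples of $\eta^2$. So Algorithm~\ref{alg:main} takes polynomial time.

Let $B$ be a cover of size $\tau$, and let $b\in\{0,1\}^m$ be its incidence vector. By \eqref{eq:run} and \eqref{eq:budget}, every run satisfies
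\begin{align}
|A^\nu|&\le\alpha n+\gamma\tau+\sum_{i\in[m]}\bigl(z_i^\nu+b_i(\ell_i^\nu-\gamma)\bigr)\notag\\
&\le\alpha n+\gamma\tau+\beta m+\sum_{i\in[m]}(b_i-x_i^\nu)(\ell_i^\nu-\gamma)\notag\\
&\le\alpha n+\gamma\tau+\beta m+\eta m+\sum_{i\in[m]}(b_i-x_i^\nu)\,g_i^\nu .\label{eq:one}
\end{align}
We have $|g_i^\nu|\le1$, and projecting onto $[0,1]$ does not increase the distance to $b_i$. Hence,
\[
(b_i-x_i^{\nu+1})^2\le(b_i-x_i^\nu)^2-2\eta\,(b_i-x_i^\nu)\,g_i^\nu+\eta^2 .
\]
Summing over $\nu$ yields
\[
\sum_{\nu=1}^N(b_i-x_i^\nu)\,g_i^\nu\le\frac1{2\eta}+\frac{\eta N}2=\eta N .
\]
By averaging \eqref{eq:one} over all runs, we obtain
\[
\min_\nu|A^\nu|\le\gamma\tau+\alpha n+\beta m+2\eta m .
\]
Both $\min_\nu|A^\nu|$ and $\gamma\tau+\alpha n+\beta m$ are multiples of $10^{-4}$, and $2\eta m<10^{-4}$. So the last term can be dropped. Choosing for each piece of the output a set $S_i$ that contains it gives the desired cover.
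\end{proof}

\section{Conclusion}
We have obtained a $1.199$-approximation for the MLSA in dags. It improves on the guarantee of $\frac43$ from~\cite{Neu} and on the guarantee of $\frac{240}{193}$ implied by~\cite{ACKK}. The gain comes from the fact that a dag supplies only one set per vertex.

We have not determined the optimal approximation ratio, and we have no reason to believe that $1.199$ is optimal. Since the problem is APX-hard~\cite{SSW}, the ratio cannot be brought arbitrarily close to $1$ unless $\mathrm P=\mathrm{NP}$. Our local search only involves pieces of size four, and extending it to pieces of size five is a natural next step.

Our proof also does not give the same guarantee for hereditary set packing in general, where the term $\beta m$ in Theorem~\ref{thm:cover} may be large. It would be interesting to know whether $\frac65$ can be beaten for arbitrary set sizes without any bound on the number of maximal sets.

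\end{document}
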